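\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage{natbib}

\theorembodyfont{\rmfamily}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbf p}
\newcommand{\bb}{\mathbf b}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Exact Conditions for Implementing Belief Aggregation Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the public portfolio model of Chambers, Echenique and Hayashi, Recursive Invariance is necessary for Nash implementation of a belief aggregation rule. Their sufficiency result assumes No Veto Power and at least three agents.

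First, we give an explicit necessary and sufficient condition for any number $n\ge2$ of agents. It covers every rule that is unanimous, or continuous, or has a closed range of utility acts. For unanimous rules on full-support beliefs, with at least three agents and three states, it is Recursive Invariance alone.

Then we determine, for $n\ge3$, all continuous rules on full-support beliefs that are implementable under every risk attitude. Unless its range is a point or a segment, such a rule can restrict the aggregate belief only by ranking the ratios of probabilities to state prices. With at least three states, a continuous unanimous rule that is implemented by one game form under all risk attitudes is dictatorial.
\end{abstract}

\section{Introduction}

A society whose members disagree about probabilities must settle on one belief before it can choose a policy. \citet{CEH}, henceforth CEH, ask which ways of settling on a belief survive strategic behavior. In their model the policy is a public portfolio, and agents differ only in their priors. They show that a Nash-implementable rule must be \df{recursively invariant}: the aggregate belief stays put when individual beliefs move straight towards it. Their converse assumes at least three agents and No Veto Power, which requires the rule to adopt any belief shared by all agents but one.

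Many natural rules give a lone dissenter some influence, and so violate No Veto Power. An example shows what goes wrong for such rules, and how to repair it.

\begin{example}\label{ex:intro}
There are two states and three agents, and utility is logarithmic. Identify a belief with the probability of the first state. An agent with belief $p$ then values the aggregate belief $q$ at $p\ln q+(1-p)\ln(1-q)$. The \df{maximum entropy rule} selects the belief of greatest entropy in the convex hull of the individual beliefs.

At the profile $(0.7,0.6,0.6)$ the rule selects $0.6$. When agents 2 and 3 announce this profile, Maskin's mechanism lets agent 1 demand anything that a holder of the belief $0.7$ finds no better than $0.6$. Her menu is $(0,0.6]\cup[c,1)$, where $c\approx0.79$. Suppose that the true profile is $(0.7,c,c)$. Agent 1 is content to demand $c$, and the others then obtain their favorite outcome. This is an equilibrium, although the rule prescribes $0.7$.

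Now delete the single point $c$ from the menu. Every remaining point other than $0.6$ is interior, so it can be optimal only for an agent whose belief it is. The unwanted equilibrium disappears.
\end{example}

We address two questions. The first is exactly which rules are implementable. Proposition~\ref{prop:main} identifies the points that have to be deleted from each menu, and obtains a necessary and sufficient condition for every $n\ge2$. It applies to all rules that are unanimous, or continuous, or have a closed range of utility acts. Example~\ref{ex:irregular} shows that the condition is not sufficient for arbitrary rules. Proposition~\ref{prop:unanimous} specializes to unanimous rules. On full-support beliefs, Recursive Invariance is then necessary and sufficient when there are at least three agents and three states, and also whenever utility is unbounded below. With two agents and bounded utility an intersection condition is needed as well.

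The second question is how far implementability is independent of the common risk attitude, a feature that CEH emphasize. Proposition~\ref{prop:risk} gives a complete answer for continuous rules and $n\ge3$, without assuming unanimity. The answer turns on the range of the rule. Apart from points and certain segments, the only ranges compatible with all risk attitudes are those defined by constraints of the form ``society is at least as wealthy in state $s$ as in state $t$.'' Proposition~\ref{prop:single} shows that the independence does not extend to the game form. With three or more states, only dictatorships, among continuous unanimous rules, can be implemented by a game form that makes no use of the risk attitude.

\subsection*{Related Literature}

Our starting point is Proposition 6 and Corollary 1 of CEH, which build on \citet{Maskin}. Recursive Invariance was used earlier, for Euclidean preferences, by \citet{BC}.

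Abstract characterizations of Nash implementability are due to \citet{MR} and, for two agents, also to \citet{DS}. They require the existence of a suitable family of menus; CEH restate one as Condition $\mu$. \citet{Sjostrom} constructs the menus by iterated elimination, and \citet{Danilov} and \citet{Yamato} give direct conditions on rich preference domains. Our mechanisms have the familiar form found in this literature. What we add is a closed formula for menus that work on the narrow domain of belief disagreement. The idea of using strict lower contour sets appears in \citet{DZ}, together with a weakened no-veto condition. \citet{Bochet} and \citet{BO} dispense with No Veto Power by using lotteries, whereas our mechanisms are deterministic.

Two of our lemmas adapt arguments from the theory of Chebyshev sets; in particular, the fixed point argument in Lemma~\ref{lem:radial} follows \citet{Vlasov}. It is a classical property of isotonic regression that optimization under order constraints has the same solution for a large class of objectives \citep{BB}. The necessity part of Proposition~\ref{prop:risk} is a converse of this property in the portfolio model. \citet{CW} prove a dictatorship theorem for choice on a strictly convex frontier. It concerns strategy-proofness with all linear valuations allowed, while Proposition~\ref{prop:single} concerns Nash implementation with valuations that are probabilities.

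\section{Beliefs, Portfolios and Game Forms}\label{sec:model}

There is a finite set $S$ of at least two states, and a set $I=\{1,\dots,n\}$ of at least two agents. Write $\Delta$ for the set of beliefs on $S$ and $\Delta^\circ$ for those with full support. The indicator vector of $E\subset S$ is $\one_E$, and that of a state $s$ is $\one_s$. Products and quotients of vectors are coordinatewise, and a dot denotes the inner product.

An \df{index} is a $C^2$ function $u$ on $\R_{++}$ with $u'>0$, $u''<0$, $u'(0+)=\infty$ and $u'(\infty)=0$. We put $u(0)=u(0+)$, which may be $-\infty$. The feasible portfolios form the set $X=\{x\in\R^S_+:\pi\cdot x=w\}$, where $w>0$ and state prices are normalized so that $\pi\in\Delta^\circ$. A society that adopts the belief $q$ buys the portfolio $x(q)$ maximizing $\sum_sq_su(x_s)$ on $X$. This portfolio has the same support as $q$, and for some $\gamma>0$,
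\begin{equation}\label{eq:foc}
q_su'(x_s(q))=\gamma\pi_s\qquad(s\in\supp q).
\end{equation}
The map $q\mapsto x(q)$ is a homeomorphism from $\Delta$ onto $X$. The resulting \df{utility act} is $v(q)=(u(x_s(q)))_{s\in S}$.

The set $D$ of admissible beliefs is either $\Delta^\circ$ or $\Delta$. We allow $D=\Delta$ only if $u(0)$ is finite, so that $v$ is finite and continuous on $D$. An agent with belief $p$ values $q\in D$ at $p\cdot v(q)$. Her weak preference, strict preference and indifference are written $\succeq_p$, $\succ_p$ and $\sim_p$.

A \df{rule} is a map $f:D^I\to D$, and $F$ always denotes its range. The rule is \df{unanimous} if $f(p,\dots,p)=p$ for all $p$. We write $(p,r_{-i})$ for the profile at which $i$ holds $p$ and everyone else holds $r$. A \df{game form} consists of message sets $M^i$ and an outcome function $g:\prod_iM^i\to D$. It \df{implements} $f$ if, at every profile $\p$, the set of its pure Nash equilibrium outcomes is $\{f(\p)\}$.

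Say that $q$ is \df{best in $G$ for $b$} if $q\succeq_b r$ for all $r\in G$, and \df{locally best} if this holds for all $r\in G$ near $q$. We use three elementary facts.

\begin{description}
\item[(F1)] We have $q\succ_q r$ for all $r\ne q$. The beliefs for which $q$ is best in a given set $G$ form a closed convex subset of $D$ that contains $q$.
\item[(F2)] If $q$ is locally best in $G$ for $b$, then it is best in $G$ for $(1-t)q+tb$ when $t>0$ is small. Indeed, outside a neighborhood of $q$ we have $q\cdot(v(r)-v(q))\le-\delta<0$ by compactness of $X$, while $b\cdot(v(r)-v(q))$ is bounded above.
\item[(F3)] The map $v$ is $C^1$ on $\Delta^\circ$. Let $\tau_s=-u'(x_s(q))/u''(x_s(q))$, and let $\mu$ be the probability vector proportional to $\pi\tau$. For $b\in\R^S$, $a=b/q$ and any $y$ whose coordinates sum to zero,
\begin{equation}\label{eq:derivative}
b\cdot v'(q)y=\gamma\sum_s\pi_s\tau_s\,(a_s-\mu\cdot a)\,\frac{y_s}{q_s}.
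\end{equation}
In particular $q\cdot v'(q)y=0$, and $y\cdot v'(q)y>0$ if $y\neq0$.
\end{description}

To obtain \eqref{eq:derivative}, differentiate \eqref{eq:foc} and the budget constraint. This gives $x_s'(q)y=\tau_s(y_s/q_s-\mu\cdot(y/q))$. Both sides of \eqref{eq:derivative} then equal $\gamma\,(\pi\cdot\tau)$ times the covariance of $a$ and $y/q$ under $\mu$.

\section{A Characterization of Nash-implementable Rules}\label{sec:main}

The condition of CEH is the following.

\begin{description}
\item[Recursive Invariance:] If $f(\p)=q$ and $\lambda\in[0,1]^I$, then
\[f\big(((1-\lambda_i)p_i+\lambda_iq)_{i\in I}\big)=q.\]
\end{description}

Define the \df{menu} of agent $i$ at $\p$ by
\[
C_i(\p)=\{r\in F:f(\p)\succ_{p_i}r\}\ \cup\ \{r\in F:f(\p)\sim_{p_i}r\text{ and }f(p_i,r_{-i})=r\}.
\]
An indifferent outcome is kept only if the other agents can impose it on $i$. The first of the two sets is open in $F$. The menu depends on $\p$ only through $p_i$ and the utility level $p_i\cdot v(f(\p))$.

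\begin{description}
\item[Range Monotonicity:] If $f(\p)$ is best in $C_i(\p)$ for $p_i'$, for every $i$, then $f(\p')=f(\p)$.
\item[Joint Punishment] (for $n=2$): For all $\p,\p'$ there is $e\in F$ such that
\[f(\p)\succeq_{p_1}e,\qquad f(\p')\succeq_{p'_2}e,\qquad f(b_1,b_2)=e.\]
Here $b_1=p_1$ if the first comparison is an indifference, and $b_1=e$ otherwise. Likewise $b_2=p_2'$ if the second is an indifference, and $b_2=e$ otherwise.
\end{description}

Call a rule \df{regular} if it is unanimous, or it is continuous, or $v(F)$ is closed in $\R^S$. We show that these conditions characterize the implementable regular rules. We need three lemmas, the first of which involves a strengthening of Recursive Invariance.

\begin{description}
\item[Constrained Invariance:] If $f(\p)=q$, if $q$ is best in $F$ for each of the beliefs $b_1,\dots,b_n$, and if $\lambda\in[0,1]^I$, then
\[f\big(((1-\lambda_i)p_i+\lambda_ib_i)_{i\in I}\big)=q.\]
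\end{description}

For unanimous rules this is the same as Recursive Invariance.

\begin{lemma}\label{lem:basic}
Range Monotonicity implies Constrained Invariance, and hence Recursive Invariance. It also implies that $f(\bb)=q$ whenever $q\in F$ is best in $F$ for every $b_i$. In particular, no belief has two best elements in $F$.
\end{lemma}

\begin{proof}
The outcome $q=f(\p)$ is best in $C_i(\p)$ for both $p_i$ and $b_i$, and hence for their mixtures. This gives Constrained Invariance. Take $b_i=q$ for Recursive Invariance, and $\lambda_i=1$ for the second assertion. The last assertion follows by taking all the $b_i$ equal.
\end{proof}

For continuous rules, invariance to moderation implies invariance to exaggeration.

\begin{lemma}\label{lem:radial}
Let $D=\Delta^\circ$, and let $f$ be continuous and recursively invariant. If $f(\p)=q$ and $p_i'=q+\lambda_i(p_i-q)\in D$ with $\lambda_i\ge0$ for all $i$, then $f(\p')=q$.
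\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the beliefs $z_i(r)=p_i+\varepsilon(p_i-r)$ lie in $D$ for all $r\in\Delta$. By Brouwer's theorem there is $r$ with $f((z_i(r))_i)=r$. Each $p_i$ lies between $z_i(r)$ and $r$, so Recursive Invariance gives $f(\p)=r$. Thus $r=q$, and $f((q+(1+\varepsilon)(p_i-q))_i)=q$.

Consider the $t\ge0$ for which $(q+t(p_i-q))_i\in D^I$. Those at which $f$ equals $q$ form an interval containing $[0,1]$. It is relatively closed by continuity, and it has no largest element by the previous paragraph. So the lemma holds when all $\lambda_i$ are equal. In general, Recursive Invariance gives $f((q+\delta(p_i'-q))_i)=q$ for small $\delta>0$, and we scale this profile by $1/\delta$.
\end{proof}

The next lemma does the work of No Veto Power.

\begin{lemma}\label{lem:local}
Let $f$ be regular and range monotonic, and let $f(\bb)=r$. Suppose that, for each $i$, the outcome $r$ is either best in $C_i(\bb)$ for $p_i$ or locally best in $F$ for $p_i$. Then $f(\p)=r$.
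\end{lemma}

\begin{proof}
In the first two cases we show that if $r$ is locally best in $F$ for a belief $p$, then it is best in $F$ for $p$. Range Monotonicity then applies directly.

Case 1: $f$ is unanimous. Then $F=D$, and a local maximum of the concave function $\sum_sp_su(x_s)$ on the convex set $x(D)$ is global.

Case 2: $v(F)$ is closed. Let $r$ be best for $p$ in $F\cap O$, where $O$ is an open neighborhood of $r$. Put $p^t=(1-t)r+tp$. By (F1), the $t\in[0,1]$ for which $r$ is best in $F$ for $p^t$ form an interval $[0,t^*]$. Suppose $t^*<1$. Choose $t_k\downarrow t^*$ and $r_k\in F$ with $r_k\succ_{p^{t_k}}r$. By (F1), $r_k\notin O$.

The acts $v(r_k)$ are bounded. This is clear if $u(0)$ is finite. Otherwise it holds because $v$ is bounded above and the $p^{t_k}$ lie in a compact subset of $\Delta^\circ$. Along a subsequence, therefore, $v(r_k)\to v(r')$ with $r'\in F$. Then $r_k\to r'$, so $r'\ne r$ and $r'\succeq_{p^{t^*}}r$. Thus $p^{t^*}$ has two best elements in $F$, contrary to Lemma~\ref{lem:basic}.

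Case 3: $f$ is continuous. If $D=\Delta$, then $v(F)$ is compact and Case 2 applies. If $D=\Delta^\circ$, then (F1), (F2) and Range Monotonicity give $f(((1-t)r+tp_i)_i)=r$ for small $t>0$. Lemma~\ref{lem:radial} gives $f(\p)=r$.
\end{proof}

\begin{proposition}\label{prop:main}
If $n\ge3$, a regular rule is Nash-implementable if and only if it satisfies Range Monotonicity. If $n=2$, it is Nash-implementable if and only if it satisfies Range Monotonicity and Joint Punishment. The conditions are necessary for every rule, regular or not.
\end{proposition}

Under No Veto Power, $C_i(\p)$ is the whole lower contour set and Range Monotonicity is Maskin's condition. So the proposition contains Proposition 6 of CEH.

\medskip

\begin{proof}
\textit{Necessity.} Let a game form implement $f$. A message profile with outcome $r$ is an equilibrium at $(r,\dots,r)$, so all outcomes lie in $F$.

Let $\m$ be an equilibrium at $\p$, and let $i$ obtain $r$ by some deviation. Then $f(\p)\succeq_{p_i}r$. In case of indifference, the message profile after the deviation is an equilibrium at $(p_i,r_{-i})$, so $f(p_i,r_{-i})=r$. In either case $r\in C_i(\p)$. Hence $\m$ is an equilibrium at any $\p'$ that meets the hypothesis of Range Monotonicity, and $f(\p')=f(\p)$.

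If $n=2$, take equilibria $\m$ at $\p$ and $\bar\m$ at $\p'$, and put $e=g(\bar m^1,m^2)$. The two comparisons in Joint Punishment follow from the equilibrium conditions. The pair $(\bar m^1,m^2)$ is an equilibrium at $(b_1,b_2)$, so $f(b_1,b_2)=e$.

\medskip

\textit{Sufficiency for $n\ge3$.} Agent $i$ sends a profile $\p^i$, an outcome $r^i\in F$ and an integer $k^i\ge0$. She \df{supports} $\bar\p$ if $\p^i=\bar\p$ and $k^i=0$.

\textbf{Rule 1}: If everyone supports $\bar\p$, the outcome is $f(\bar\p)$.

\textbf{Rule 2}: If everyone except $i$ supports $\bar\p$, the outcome is $r^i$ when $r^i\in C_i(\bar\p)$, and $f(\bar\p)$ otherwise.

\textbf{Rule 3}: In all other cases the outcome is $r^i$, where $i$ is the first of the agents with the largest integer.

Let $\p$ be the true profile. It is an equilibrium for everyone to support $\p$. Conversely, consider any equilibrium, with outcome $r$.

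Under Rule 1, each $i$ can obtain every element of $C_i(\bar\p)$, so Range Monotonicity gives $f(\p)=r$. Under Rule 3, each agent can obtain every element of $F$, so Lemma~\ref{lem:basic} gives $f(\p)=r$.

Under Rule 2, $r$ is best in $C_i(\bar\p)$ for $p_i$, and best in $F$ for every $p_j$ with $j\ne i$. Also $r\in C_i(\bar\p)$, since $f(\bar\p)\in C_i(\bar\p)$ by Recursive Invariance. If $f(\bar\p)\succ_{\bar p_i}r$, then $r$ is locally best in $F$ for $p_i$, and we apply Lemma~\ref{lem:local} with $\bb=(r,\dots,r)$. Otherwise $\bb=(\bar p_i,r_{-i})$ satisfies $f(\bb)=r$ and $C_i(\bb)=C_i(\bar\p)$, and we apply the lemma with this $\bb$. In both cases $f(\p)=r$.

\medskip

\textit{Sufficiency for $n=2$.} Choose outcomes $e(\p,\p')$ as in Joint Punishment, with $e(\p,\p)=f(\p)$. Messages are as before. If both integers are zero, the outcome is $e(\p^2,\p^1)$. If only $k^i$ is positive, apply Rule 2 with $\bar\p$ the other agent's announcement. If both are positive, apply Rule 3.

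Supporting the true profile $\p$ is again an equilibrium, and equilibria under Rules 2 and 3 are treated as above. Consider an equilibrium with both integers zero. Let $e=e(\p^2,\p^1)$, and let $\bb$ be the associated profile, so that $f(\bb)=e$. Agent 1 can obtain all of $C_1(\p^2)$. If $f(\p^2)\succ_{p^2_1}e$, it follows that $e$ is locally best in $F$ for $p_1$. Otherwise $C_1(\p^2)=C_1(\bb)$, and $e$ is best in this set for $p_1$. The same reasoning applies to agent 2, so Lemma~\ref{lem:local} gives $f(\p)=e$.
\end{proof}

\subsection{Irregular rules}

One would like to remove regularity from Proposition~\ref{prop:main}. This is not possible.

\begin{example}\label{ex:irregular}
Let $n\ge3$, $S=\{1,2,3\}$, $D=\Delta^\circ$ and $u(z)=\sqrt z$. Let $\pi$ be uniform and $w=1/3$, so that $v(r)=r/\|r\|$. For a belief $b$, let $\alpha(b)$ be the probability of state 1, and let $\beta(b)$ be the probability of state 2 given $\{2,3\}$. Put $\alpha_0=1-\sqrt{2/3}\approx0.18$ and $h(t)=(t,\frac{1-t}2,\frac{1-t}2)$, and define
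\[
H=\{h(t):0<t\le\tfrac13\},\qquad G=\{b\in D:\alpha(b)<\alpha_0,\ \beta(b)>\tfrac23\}.
\]
The value of $h(t)$ to $b$ depends on $b$ only through $\alpha(b)$, and is single-peaked in $t$ with peak $\alpha(b)$. It equals $1/\sqrt3$ at $t=1/3$, and tends to $(1-\alpha(b))/\sqrt2$ as $t\to0$. Consider the rule, with range $G\cup H$,
\[
f(\p)=\begin{cases}
p_1&\text{if }p_1\in G,\\
h(\alpha(p_1))&\text{if }p_1\notin G\text{ and }\alpha(p_1)\le\alpha_0,\\
h(\min\{\frac13,\max_i\alpha(p_i)\})&\text{if }\alpha(p_1)>\alpha_0.
\end{cases}
\]

\textit{The rule is range monotonic.} Let $\p,\p'$ meet the hypothesis, and put $q=f(\p)$. In the first case $p_1'=p_1$, because $G$ is open.

In the second case $H\setminus\{q\}\subset C_1(\p)$, so $\alpha(p_1')=\alpha(p_1)$. Suppose $p_1'\in G$. Then $\beta(p_1)\le2/3$. Choose $b\in G$ with the same $\alpha$ and with $2/3<\beta(b)<\min\{\beta(p_1'),1/\sqrt2\}$. The belief $b$ ranks itself above $q$, and ranks the points of $G$ near $\one_2$ below $q$. So $r\sim_bq$ for some $r\in G$. For fixed $\alpha$, the advantage of $r$ over $q$ is strictly increasing in $\beta$. Hence $r\in C_1(\p)$ and $r\succ_{p_1'}q$, a contradiction.

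In the third case write $q=h(t)$, where $t>\alpha_0$. An agent with $\alpha(p_i)\ge t$ has $H\setminus\{q\}$ in her menu, so $\alpha(p_i')\ge t$. If $t<1/3$, every menu contains the points of $H$ above $t$, so $\alpha(p_i')\le t$ for all $i$. Finally, if $\alpha_0<\alpha(p_1)<t$, agent 1 is indifferent between $q$ and some $h(t')$ with $0<t'<t$. This point is a limit of points in her menu, which forces $\alpha(p_1')\ge\alpha(p_1)$. So $f(\p')=q$ in all three cases.

\textit{The rule is not implementable.} Let $p_1=(\frac15,\frac34,\frac1{20})$, so that $f(p_1,\pi_{-1})=\pi$. Every $r\in G$ has $r_1,r_3<r_2/2$, so $p_1\cdot v(r)>\frac34\sqrt{2/3}>1/\sqrt3$. Also $p_1\cdot v(h(\frac19))=3.4/\sqrt{33}>1/\sqrt3$. Take an equilibrium of an implementing game form at $(p_1,\pi_{-1})$. Since all outcomes lie in $G\cup H$, agent 1 can obtain only $\pi$ and points $r=h(t)$ with $t<1/9$.

If a deviation yields such an $r$, choose $b\in G$ with $\alpha(b)=t$. The messages after the deviation form an equilibrium at $(b,r_{-1})$, where the rule selects $b\neq r$. So agent 1 can obtain only $\pi$. But then the original messages form an equilibrium at $(b,\pi_{-1})$ for every $b\in G$, again a contradiction.
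\end{example}

\section{Unanimous Rules}\label{sec:unanimous}

Call a rule \df{inclusive} if $\supp p_i\subset\supp f(\p)$ for all $\p$ and $i$. Every rule on $\Delta^\circ$ is inclusive. The next lemma is a version, for strict contour sets, of the geometric step in Lemma 1 of CEH.

\begin{lemma}\label{lem:segment}
Assume $|S|\ge3$ or $u(0)=-\infty$. Let $p,p',q\in D$ with $\supp p\subset\supp q$. If $q$ is best for $p'$ in $\{r\in D:q\succ_pr\}$, then $p'$ lies on the segment $[p,q]$.
\end{lemma}

\begin{proof}
If $p=q$, then $q$ is best in $D$ for $p'$, and $p'=q$. So let $p\ne q$.

Suppose first that $q\in\Delta^\circ$. By (F3), $y\mapsto p\cdot v'(q)y$ is a nonzero linear functional. Wherever it is negative, $p'\cdot v'(q)y\le0$. Hence $p'\cdot v'(q)=\lambda\,p\cdot v'(q)$ for some $\lambda\ge0$, and (F3) gives $p'-q=\lambda(p-q)$.

There is $r\in\Delta^\circ\setminus\{q\}$ with $r\sim_pq$. For $|S|\ge3$ this follows from the implicit function theorem at $q$. For $u(0)=-\infty$ it follows from the intermediate value theorem, on the ray from $q$ through $p$. Since $r\ne p$, (F3) shows that $r$ is a limit of points that $p$ ranks strictly below $q$. Therefore
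\[0\ge p'\cdot(v(r)-v(q))=(1-\lambda)\,q\cdot(v(r)-v(q)),\]
and $\lambda\le1$ by (F1).

Now suppose $E=\supp q\ne S$. If $p'_t>0$ for some $t\notin E$, scale $x(q)$ down slightly and spend the savings on state $t$. This hurts $p$, and it benefits $p'$ because $u'(0+)=\infty$. Hence $\supp p'\subset E$. If $p'\notin[p,q]$, separation gives $y\in\R^E$ with $p\cdot y<0$, $q\cdot y<0$ and $p'\cdot y>0$. By \eqref{eq:foc}, the cost of providing the utilities $v_s(q)+\varepsilon y_s$ on $E$ has derivative $q\cdot y/\gamma<0$ at $\varepsilon=0$. For small $\varepsilon>0$, provide them and spend the remainder outside $E$. This again hurts $p$ and benefits $p'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:unanimous}
Assume $|S|\ge3$ or $u(0)=-\infty$, and let $f$ be unanimous and inclusive.
\begin{enumerate}
\item If $n\ge3$, or if $n=2$ and $u(0)=-\infty$, then $f$ is Nash-implementable if and only if it satisfies Recursive Invariance.
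\item If $n=2$ and $D=\Delta^\circ$, then $f$ is Nash-implementable if and only if it satisfies Recursive Invariance and, for all $\p,\p'$, some $e\in D$ has $f(\p)\succeq_{p_1}e$ and $f(\p')\succeq_{p_2'}e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:basic}. Conversely, since $F=D$, Lemma~\ref{lem:segment} shows that Recursive Invariance implies Range Monotonicity. This settles $n\ge3$.

For $n=2$, unanimity implies that any outcome making both comparisons strict satisfies Joint Punishment. If $u(0)=-\infty$, any belief close enough to the boundary of $\Delta$ will do. If $|S|\ge3$, take $e$ as in part 2. Since $X$ has dimension at least two, there is a nonzero direction at $x(e)$ in which expected utility under $p_1$ has derivative zero. Choose its sign so that the derivative under $p_2'$ is nonpositive. By strict concavity, a small step in this direction makes both comparisons strict.
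\end{proof}

The maximum entropy rule is unanimous and inclusive. It is recursively invariant, because moving beliefs towards the selected point shrinks their convex hull and keeps that point in it. The parimutuel rule of \citet{EG} is also unanimous and inclusive, and CEH show in their Proposition 7 that it is recursively invariant. Both rules violate No Veto Power. With at least three agents and three states, both are implementable under every index. For the parimutuel rule, CEH obtain this under logarithmic utility.

The next two examples show that the qualifications in Proposition~\ref{prop:unanimous} are needed for every index that is bounded below. In both we normalize $u(0)=0$.

\begin{example}
Let $n=2$, $|S|\ge3$ and $D=\Delta^\circ$. Let $f$ select the lexicographically smaller of the two beliefs, with state 3 compared first. This rule is unanimous and recursively invariant. Let $q$ and $q'$ tend to $\one_1$ and $\one_2$. Let $p_1$ and $p_2'$ tend to the uniform beliefs on $S\setminus\{1\}$ and $S\setminus\{2\}$. Eventually $f(p_1,q)=q$ and $f(q',p_2')=q'$, while $p_1\cdot v(q)$ and $p_2'\cdot v(q')$ tend to zero. An outcome $e$ as in part 2 would need $x(e)\to0$ in every state, which violates the budget equation. So $f$ is not implementable.
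\end{example}

\begin{example}
Fix a small $c>0$. If agent 1 gives state 1 probability at least $c$, let $f$ select the lexicographically largest belief, with state 1 compared first. Otherwise let it select $p_1$. This rule is unanimous and recursively invariant.

Let $p_1$ give probability $c$ to state 1 and be uniform elsewhere. If $D=\Delta$, then $\one_1$ is the unique worst outcome for $p_1$, and it is selected when the other agents hold it. Maskin monotonicity would require it to stay selected when agent 1 lowers her probability of state 1, but it does not. If $|S|=2$ and $D=\Delta^\circ$, the same argument applies to a belief $q$ near $\one_1$, whose lower contour set for $p_1$ is $\{r:r_1\ge q_1\}$. So the equivalence between Monotonicity and Recursive Invariance in Lemma 1 of CEH needs qualifications like those of Lemma~\ref{lem:segment}.
\end{example}

\section{Implementability and Risk Attitudes}\label{sec:risk}

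We now fix $D=\Delta^\circ$, $\pi$ and $w$, and let the index vary. By \eqref{eq:foc}, under every index,
\[x_s(q)\ge x_t(q)\quad\Longleftrightarrow\quad q_s/\pi_s\ge q_t/\pi_t.\]
The \df{blocks} of $q$ are the subsets of $S$ that are level sets of $q/\pi$. An \df{order set} is a set of the form
\[\{q\in D:q_s/\pi_s\ge q_t/\pi_t\text{ for all }(s,t)\in Q\},\qquad Q\subset S\times S.\]
The set $D$ itself corresponds to $Q=\emptyset$. A \df{binary set} consists of the beliefs $\alpha\,\pi(\cdot\mid E)+(1-\alpha)\,\pi(\cdot\mid S\setminus E)$, where $\emptyset\ne E\subsetneq S$ is fixed and $\alpha$ runs through an interval that is closed in $(0,1)$.

\begin{proposition}\label{prop:risk}
Let $n\ge3$, and let $f$ be a continuous rule on $\Delta^\circ$.
\begin{enumerate}
\item Suppose $F$ is a singleton, a binary set or an order set. Then Constrained Invariance does not depend on the index. Under any index, $f$ is Nash-implementable if and only if it satisfies Constrained Invariance.
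\item If $F$ is any other set, there is an index under which $f$ is not Nash-implementable.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of part 1]
The set $x(F)$ is convex, and it coincides with a polyhedron near each of its points. We first check that the beliefs $b$ for which $q\in F$ is best in $F$ do not depend on $u$. For a singleton this is trivial. For a binary set, the condition is that $q(E)$ be the point of the interval closest to $b(E)$. For an order set, the gradient of expected utility at $x(q)$ is $\gamma\pi b/q$. The Kuhn--Tucker condition is therefore
\[\pi b/q=c\pi+\sum\nu_{st}(\one_t-\one_s),\qquad \nu_{st}\ge0,\]
where the sum is over the pairs $(s,t)\in Q$ that lie in one block of $q$. It does not involve $u$.

Constrained Invariance is necessary by Proposition~\ref{prop:main} and Lemma~\ref{lem:basic}. For sufficiency we derive Range Monotonicity. Let $\p,\p'$ meet its hypothesis, and put $q=f(\p)$. Let $Y$ be the polyhedral cone of directions from $x(q)$ into $x(F)$. For $b\in\R^S$ write $d_b(y)=\sum_sb_su'(x_s(q))y_s$. Note that $d_q=0$ on $Y$.

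If $y\in Y\setminus\{0\}$ and $d_{p_i}(y)\le0$, then small steps along $y$ strictly hurt $p_i$, by strict concavity. They lead to points of $C_i(\p)$, so $d_{p_i'}(y)\le0$. By Farkas' lemma there is $\lambda_i\ge0$ with $d_{p_i'}\le\lambda_id_{p_i}$ on $Y$. Put $k_i=(p_i'-q)-\lambda_i(p_i-q)$, so that $d_{k_i}\le0$ on $Y$. For small $\varepsilon>0$, concavity shows that $q$ is best in $F$ for the belief $b_i=q+\varepsilon k_i/(1-\varepsilon\lambda_i)$. Since
\[q+\varepsilon(p_i'-q)=\varepsilon\lambda_ip_i+(1-\varepsilon\lambda_i)b_i,\]
Constrained Invariance and Lemma~\ref{lem:radial} give $f(\p')=q$.
\end{proof}

For part 2 we need to know how a change of index can be offset by a change of belief. For $q\in D$ and $a\in\R^S$, put
\[q[a]=q+q\,(a-q\cdot a).\]
Then $q[\varepsilon a]\in D$ for small $\varepsilon$, and $q[p/q]=p$. Adding a constant to $a$ does not change $q[a]$. For $\theta\in\R^S_+$ and $\mu\in\Delta$, define the linear map
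\[\Phi_{\theta,\mu}(a)=\theta\,(a-\mu\cdot a).\]

\begin{lemma}\label{lem:change}
Let $\theta$ and $\mu/q$ be strictly positive and constant on each block of $q$. There are indices $u,\tilde u$, both unbounded below, with the following property. If $q$ is best in a set $G$ for a belief $p$ under $u$, then $q$ is best in $G$ for $q[\varepsilon\Phi_{\theta,\mu}(p/q)]$ under $\tilde u$, for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $x=wq/\pi$. Consider $C^\infty$ indices whose marginal utility equals $1/z$ at the points $z=x_s$ and outside a compact subset of $\R_{++}$. All of them have $x(q)=x$ and $\gamma=1/w$. Their second derivatives at the distinct points $x_s$ can be any negative numbers. So we can choose $u$ with $\tau=\mu/\pi$, and $\tilde u$ with $\tilde\tau=\mu/(\theta\pi)$.

Let $\tilde a=\Phi_{\theta,\mu}(p/q)$ and $k=q[\tilde a]-q$. As $(\mu/\theta)\cdot\tilde a=0$, formula \eqref{eq:derivative} gives $k\cdot\tilde v'(q)=p\cdot v'(q)$. Hence, for some constant $K$ and all $r\in G$ near $q$,
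\[k\cdot(\tilde v(r)-\tilde v(q))\le p\cdot(v(r)-v(q))+K\|r-q\|^2\le K\|r-q\|^2.\]
Differentiating the identity $r\cdot\tilde v'(r)y=0$ gives $q\cdot\tilde v''(q)(y,y)=-y\cdot\tilde v'(q)y<0$ for $y\ne0$. So $q\cdot(\tilde v(r)-\tilde v(q))\le-\delta\|r-q\|^2$ near $q$, for some $\delta>0$. Thus, under $\tilde u$, the outcome $q$ is locally best in $G$ for $q+\varepsilon k$ when $\varepsilon$ is small. Now apply (F2).
\end{proof}

\begin{proof}[Proof of part 2]
Suppose that $f$ is implementable under every index, and put $\rho(b)=f(b,\dots,b)$. By Recursive Invariance, $\rho$ is a continuous retraction of $D$ onto $F$. So $F$ is connected and closed in $D$. Under an index that is unbounded below, upper contour sets are compact, so every $b$ has a best element in $F$. By Lemma~\ref{lem:basic} that element is $\rho(b)$.

For $q\in F$, let $A(q)$ be the set of $a\in\R^S$ such that $\rho(q[\varepsilon a])=q$ for small $\varepsilon>0$. By (F1) it is a convex cone containing the constants. It is closed, by continuity and Lemma~\ref{lem:radial}. Let $\bar a_B=\sum_{s\in B}q_sa_s/q(B)$ be the mean of $a$ on a block $B$ of $q$. Applying Lemma~\ref{lem:change} with $G=F$, and letting $\theta\to\one_B$ and $\mu\to q(\cdot\mid B')$, we obtain
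\begin{equation}\label{eq:closure}
a\in A(q)\quad\Longrightarrow\quad\one_B\,(a-\bar a_{B'})\in A(q)\ \text{ for all blocks }B,B'.
\end{equation}

A \df{cell} is the set of all $r\in D$ for which $r/\pi$ induces a given weak order on $S$. Each cell is the intersection of $D$ with a relatively open polyhedral cone with apex $\pi$. The cell with one block is $\{\pi\}$. We call the cells with two blocks \df{rays}, and the remaining cells \df{large}.

\medskip

\textit{Step 1. If $q\in F$ lies in a large cell, then either}
\begin{description}
\item[(a)] $\rho(b)=q$ whenever $b/\pi$ is constant on each block of $q$; or
\item[(b)] $\rho(b)=q$ implies $b(B)=q(B)$ for each block $B$ of $q$.
\end{description}

If (b) fails for some $b$, then $a=b/q\in A(q)$ has block means $\bar a_B>\bar a_{B'}$. By \eqref{eq:closure}, $A(q)$ contains a vector that vanishes off $B$ and has positive mean on $B$. A second application gives $-\one_C\in A(q)$ for every block $C\neq B$. A third gives $\one_{C'}\in A(q)$ for every block $C'\ne C$. There are at least two choices of $C$, so $A(q)$ contains the indicator of every block. As it also contains the constants, it contains every vector that is constant on blocks. Lemma~\ref{lem:radial} now gives (a).

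Call a point of a large cell \df{absorbing} if it lies in $F$ and satisfies (a). An absorbing point equals $\rho(\pi)$, so there is at most one.

\medskip

\textit{Step 2. If a large cell contains a non-absorbing point $q\in F$, then the whole cell lies in $F$.}

The cell contains no absorbing point, since such a point would equal $\rho(q)=q$. Let $q'$ be any point of $F$ in the cell, and let $b$ be a point of the cell close to $q'$. Then $r=\rho(b)$ is close to $q'$. So $r$ is not absorbing, and its blocks refine those of $q'$. On each block $B$ of $r$, both $r/\pi$ and $b/\pi$ are constant, and $r(B)=b(B)$ by Step 1. Hence $b=r\in F$. Thus $F$ meets the cell in a set that is both open and closed in the cell, and the cell is connected.

\medskip

\textit{Step 3. If there is an absorbing point $q$, then $F=\{q\}$.}

Otherwise, by connectedness, there are other points of $F$ arbitrarily close to $q$. Such a point lies in a large cell whose closure contains the cell of $q$. By Step 2 and closedness, the cell of $q$ lies in $F$, so $\rho$ is the identity on it. This contradicts (a).

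\medskip

From now on there is no absorbing point. Then $F$ is the union of the closures in $D$ of some large cells, subsets of finitely many rays, and possibly $\pi$. If $\pi\notin F$, then $F$ contains no large cell. Being connected, it is then an interval in one ray, and so a binary set.

Let $\pi\in F$. A ray either lies in the closure of a given cell or is disjoint from that closure. So connectedness implies that $F$ meets each ray in a possibly empty segment starting at $\pi$. Hence there is a cone $Z$, a finite union of closed cones of cells, such that $F\subset\pi+Z$, with equality near $\pi$.

\medskip

\textit{Step 4. The cone $Z$ is convex.}

Use the logarithmic index. For vectors whose coordinates sum to zero, write $\langle k,y\rangle=k\cdot v'(\pi)y$. Let $N$ be the set of $k$ such that $\rho(\pi+\varepsilon k)=\pi$ for small $\varepsilon>0$. The first-order condition shows that $Z$ is contained in the convex cone $N^*=\{y:\langle k,y\rangle\le0\text{ for all }k\in N\}$. We show that they are equal.

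Suppose $y\in N^*\setminus Z$. Let $r_t=\rho(\pi+ty)$, and write $\pi+ty-r_t=d_tk_t$ with $d_t\ge 0$ and $\|k_t\|=1$. Then $r_t\to\pi$ as $t\downarrow0$, and $d_t\ge t\operatorname{dist}(y,Z)>0$. Along a sequence, $k_t\to k$ and $t/d_t\to\sigma\in[0,\infty)$. For a small fixed $\varepsilon>0$, Lemma~\ref{lem:radial} gives $\rho(r_t+\varepsilon k_t)=r_t$. In the limit we obtain $k\in N$. We also have
\[(r_t+\varepsilon k_t)\cdot(v(\pi)-v(r_t))\le0.\]
Divide by $d_t$, and use $(\pi-r_t)/d_t\to k-\sigma y$. Since $v$ is $C^1$, we get $\langle k,k\rangle\le\sigma\langle k,y\rangle\le0$. This contradicts (F3).

\medskip

\textit{Step 5. Conclusion.}

If $Z$ lies in a line, then $F$ is $\{\pi\}$ or a binary set. Otherwise the convex cone $Z$ is the closure of what remains after deleting finitely many half-lines. It is therefore the union of the closed cones of the large cells in $F$, and $F=(\pi+Z)\cap D$.

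The rest is the usual correspondence between such cones and preorders \citep{PRW}. As a convex finite union of polyhedral cones, $Z$ is polyhedral, and each of its faces is a union of cones of cells. So the span of $Z$, and the span of each facet, is an intersection of hyperplanes $y_s/\pi_s=y_t/\pi_t$. Thus $Z$ is defined by inequalities $y_s/\pi_s\ge y_t/\pi_t$, and $F$ is an order set.
\end{proof}

\subsection{One game form for all risk attitudes}

The menus $C_i(\p)$ depend on the index, even for rules whose implementability does not. We show that some dependence of this kind is unavoidable.

\begin{proposition}\label{prop:single}
Let $|S|\ge3$ and $n\ge2$, and let $f$ be a continuous unanimous rule on $\Delta^\circ$. One game form implements $f$ under every index if and only if there is an agent $d$ with $f(\p)=p_d$ for all $\p$.
\end{proposition}

\begin{proof}
A dictatorship is implemented by letting $d$ name the outcome. For the converse, call $q$ \df{generic} if all its blocks are singletons. Write $(b_J,q_{-J})$ for the profile at which the members of $J\subset I$ hold $b$ and the others hold $q$. Say that $J$ is \df{powerless at $q$} if $f(b_J,q_{-J})=q$ for all $b\in D$. By unanimity, $I$ is never powerless.

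\medskip

\textit{Claim. Let $q=f(\p)$ be generic. If some $\ell\in\R^S$ has $\ell\cdot(p_i-q)>0$ for all $i\in J$, then $J$ is powerless at $q$.}

We may assume $J\ne\emptyset$. Let $\mathcal A$ be the set of tuples $(a_i)_{i\in I}$ such that $f((q[\varepsilon a_i])_i)=q$ for small $\varepsilon>0$. It contains $(p_i/q)_i$, and it is closed by continuity and Lemma~\ref{lem:radial}.

The set $\mathcal A$ is preserved when one map $\Phi_{\theta,\mu}$ is applied to all the $a_i$. For strictly positive $\theta$ and $\mu$, take $u,\tilde u$ from Lemma~\ref{lem:change} and an equilibrium under $u$ at $(q[\varepsilon a_i])_i$. Apply the lemma to each agent's set of attainable outcomes. The same messages are then an equilibrium under $\tilde u$ at $(q[\varepsilon'\Phi_{\theta,\mu}(a_i)])_i$ for small $\varepsilon'>0$, so $f$ equals $q$ there. Closedness extends the conclusion to all $\theta\ge0$ and $\mu\in\Delta$.

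The vector $\xi=q\,(\ell-q\cdot\ell)$ is nonzero and sums to zero. After scaling $\ell$, we may write $\xi=\mu-\nu$, where $\mu,\nu\in\Delta$ have disjoint supports. Put $c_i=\xi\cdot(p_i/q)=\ell\cdot(p_i-q)$, and choose $t\in\supp\nu$. Applying $\Phi_{\one_{\supp\mu},\nu}$ and then $\Phi_{\one_t,\mu}$ takes $p_i/q$ to $-c_i\one_t$.

For $s\ne t$, the map $\Phi_{\one_s,\one_t}$ takes $\one_t$ to $-\one_s$. As $|S|\ge3$, one or three steps of this kind show that $(c_i\one_s)_i\in\mathcal A$ for every $s$. Given $b\in D$, let $h=b/q$, and let $s$ maximize $h$. The map $\Phi_{h_s-h,\one_s}$ takes $\one_s$ to $h-h_s$. Thus $f((q+\varepsilon c_i(b-q))_i)=q$ for small $\varepsilon$. Since $c_i>0$ on $J$, Lemma~\ref{lem:radial} gives $f(b_J,q_{-J})=q$. This proves the claim.

\medskip

By the claim with $J=I$, a generic outcome lies in the convex hull of the individual beliefs. Fix a generic belief. By continuity and unanimity, it has a convex open neighborhood $O$ such that all outcomes on $O^I$ are generic. These outcomes then lie in $O$. Call $J$ \df{weak} if it is powerless at some point of $O$. We now follow the familiar Arrovian argument on coalitions.

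\textit{Exactly one of $J$ and $I\setminus J$ is weak.} For distinct $b,b'\in O$, the outcome at $(b_J,b'_{-J})$ lies on $[b,b']$ and differs from at least one endpoint. By the claim, every segment in $O$ therefore contains a point at which $J$ or $I\setminus J$ is powerless. If $J$ is powerless at $q$ and $I\setminus J$ at $q'$, then $q=f(q'_J,q_{-J})=q'$. So if both were weak, there would be only one point at which either is powerless. A segment avoiding that point gives a contradiction.

\textit{Some singleton is not weak.} Let $J$ be a minimal coalition that is not weak; it is nonempty. If $|J|\ge2$, split it into nonempty sets $J_1,J_2$, and let $J_3=I\setminus J$. All three sets are weak, so no union of two of them is weak. Give the members of $J_j$ the belief $b^j$, where $b^1,b^2,b^3\in O$ are not collinear, and let $q$ be the outcome. Two of the vectors $b^j-q$ are linearly independent, so some $\ell$ is positive on both. By the claim, the union of the two corresponding coalitions is weak, a contradiction.

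Thus some $\{d\}$ is not weak, and the claim gives $f(\p)=p_d$ on $O^I$. By Lemma~\ref{lem:radial}, $f(\p)=p_d$ whenever $p_d\in O$, whatever the others believe. Two different agents cannot both have this property, even for different neighborhoods. So $d$ does not depend on $O$. Generic beliefs are dense, and continuity completes the proof.
\end{proof}

\section{Concluding Remarks}

Three limits of the analysis should be noted. First, Proposition~\ref{prop:main} leaves out the rules that are at once non-unanimous, discontinuous and without a closed range of utility acts. Example~\ref{ex:irregular} shows that its condition does not characterize them, and for these rules we have nothing more explicit than the procedure of \citet{Sjostrom}.

Second, Propositions~\ref{prop:risk} and~\ref{prop:single} assume continuity, which enters mainly through Lemma~\ref{lem:radial}. We have not determined their counterparts for discontinuous rules.

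Third, like CEH, we consider pure equilibria and allow integer games. Our menus are also not closed, so best responses need not exist away from equilibrium. It remains to find out which recursively invariant rules can be implemented by game forms in which best responses always exist.

\begin{thebibliography}{99}

\bibitem[Barlow and Brunk(1972)]{BB} Barlow, R. E., and H. D. Brunk (1972): ``The Isotonic Regression Problem and Its Dual,'' \textit{Journal of the American Statistical Association}, 67, 140--147.

\bibitem[Beno\^{\i}t and Ok(2008)]{BO} Beno\^{\i}t, J.-P., and E. A. Ok (2008): ``Nash Implementation without No-Veto Power,'' \textit{Games and Economic Behavior}, 64, 51--67.

\bibitem[Bochet(2007)]{Bochet} Bochet, O. (2007): ``Nash Implementation with Lottery Mechanisms,'' \textit{Social Choice and Welfare}, 28, 111--125.

\bibitem[Brady and Chambers(2015)]{BC} Brady, R. L., and C. P. Chambers (2015): ``Spatial Implementation,'' \textit{Games and Economic Behavior}, 94, 200--205.

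\bibitem[Chambers, Echenique and Hayashi(2024)]{CEH} Chambers, C. P., F. Echenique, and T. Hayashi (2024): ``Manipulation of Belief Aggregation Rules,'' arXiv:2405.01655.

\bibitem[Chen and Wang(2026)]{CW} Chen, S., and P. Wang (2026): ``Strategy-Proof Choice on Strictly Convex Frontiers,'' arXiv:2609.26302.

\bibitem[Danilov(1992)]{Danilov} Danilov, V. (1992): ``Implementation via Nash Equilibria,'' \textit{Econometrica}, 60, 43--56.

\bibitem[Doghmi and Ziad(2008)]{DZ} Doghmi, A., and A. Ziad (2008): ``Reexamination of Maskin's Theorem on Nash Implementability,'' \textit{Economics Letters}, 100, 150--152.

\bibitem[Dutta and Sen(1991)]{DS} Dutta, B., and A. Sen (1991): ``A Necessary and Sufficient Condition for Two-Person Nash Implementation,'' \textit{Review of Economic Studies}, 58, 121--128.

\bibitem[Eisenberg and Gale(1959)]{EG} Eisenberg, E., and D. Gale (1959): ``Consensus of Subjective Probabilities: The Pari-Mutuel Method,'' \textit{Annals of Mathematical Statistics}, 30, 165--168.

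\bibitem[Maskin(1999)]{Maskin} Maskin, E. (1999): ``Nash Equilibrium and Welfare Optimality,'' \textit{Review of Economic Studies}, 66, 23--38.

\bibitem[Moore and Repullo(1990)]{MR} Moore, J., and R. Repullo (1990): ``Nash Implementation: A Full Characterization,'' \textit{Econometrica}, 58, 1083--1099.

\bibitem[Postnikov, Reiner and Williams(2008)]{PRW} Postnikov, A., V. Reiner, and L. Williams (2008): ``Faces of Generalized Permutohedra,'' \textit{Documenta Mathematica}, 13, 207--273.

\bibitem[Sj\"ostr\"om(1991)]{Sjostrom} Sj\"ostr\"om, T. (1991): ``On the Necessary and Sufficient Conditions for Nash Implementation,'' \textit{Social Choice and Welfare}, 8, 333--340.

\bibitem[Vlasov(1961)]{Vlasov} Vlasov, L. P. (1961): ``Chebyshev Sets in Banach Spaces,'' \textit{Doklady Akademii Nauk SSSR}, 141, 19--20.

\bibitem[Yamato(1992)]{Yamato} Yamato, T. (1992): ``On Nash Implementation of Social Choice Correspondences,'' \textit{Games and Economic Behavior}, 4, 484--492.

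\end{thebibliography}

\end{document}
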